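\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\up}[1]{\lceil #1\rceil}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[The optimal birationality bound for $3$-folds with $K\equiv 0$]{The optimal birationality bound for minimal threefolds with numerically trivial canonical divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a nef and big Weil divisor on a minimal $3$-fold $X$ with $K_X\equiv 0$. We show that $|mL|$ and $|K_X+mL|$ are birational whenever $m\geq 5$. This lowers Jiang's bound $17$ to the best possible value. We also show that $2L^3$ is an integer, which gives the sharp inequality $L^3\geq \frac12$.
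\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

By a \emph{minimal $3$-fold} we mean a normal projective $3$-fold with $\bQ$-factorial terminal singularities and nef canonical divisor. Suppose that $X$ is a minimal $3$-fold with $K_X\equiv 0$ and that $L$ is a nef and big Weil divisor on it. The effective birationality problem asks for the smallest number, independent of $X$ and $L$, from which on every $|mL|$ defines a birational map.

For smooth surfaces with $K\equiv 0$ the answer is $3$, by Reider's theorem \cite{Reider}. In dimension three, smooth varieties were treated by Fukuda \cite{F} and Oguiso \cite{O}, and the answer is known in the Gorenstein case, where $L$ is automatically Cartier.

\begin{thm}[{Oguiso--Peternell \cite{OP}, Jiang \cite[Theorem 1.7]{J}}]\label{known Gor}
If $X$ is Gorenstein, then $|D|$ is birational for every divisor $D\equiv mL$ with $m\geq 5$.
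\end{thm}

For arbitrary terminal singularities, the best result that we know of is the following.

\begin{thm}[{Jiang \cite[Theorems 1.4 and 1.5]{J}}]
The system $|D|$ is birational for every Weil divisor $D\equiv mL$ with $m\geq 17$.
\end{thm}

Our main result says that the Gorenstein bound holds in general.

\begin{thm}\label{main}
Let $L$ be a nef and big Weil divisor on a minimal $3$-fold $X$ with $K_X\equiv 0$. For every integer $m\geq 5$ and every Weil divisor $T\equiv 0$, the system $|K_X+mL+T|$ is birational. In particular, so are $|mL|$ and $|K_X+mL|$.
\end{thm}

The number $5$ cannot be lowered, even among non-Gorenstein $3$-folds (Examples \ref{ex1} and \ref{ex2}). As in \cite{J}, nefness can be relaxed. A divisor $L$ \emph{has no stable base components} if its sufficiently divisible multiples move without fixed components.

\begin{thm}\label{main2}
Theorem \ref{main} holds for every big Weil divisor $L$ with no stable base components.
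\end{thm}

Bigness alone is not enough (Example \ref{ex3}). One step of the proof is an optimal bound for the volume. The estimate used in \cite{J} is $L^3\geq 1/i(X)$, where $i(X)\leq 12$ is the Cartier index of $K_X$.

\begin{thm}\label{volume}
Let $D$ be a Weil divisor on a minimal $3$-fold $X$ with $K_X\equiv 0$. Then $2D^3\in\bZ$, and $D^3\in \bZ$ unless $i(X)=4$. In particular $L^3\geq\frac12$ for every nef and big Weil divisor $L$, and this bound is attained.
\end{thm}

The method also gives a result for $m=4$. For $K_X\sim 0$ and $D=4L$, $L'=L$, it is due to Liu \cite[Theorem 1.2]{Liu}.

\begin{thm}\label{four}
Let $X$ and $L$ be as in Theorem \ref{main}, with $h^1(\OO_X)=0$ and $L^3>1$. Suppose that $h^0(L')\geq 2$ for some Weil divisor $L'\equiv L$, which is always the case if $L^3>6$. Then $|D|$ is birational for every Weil divisor $D\equiv 4L$.
\end{thm}

We keep the general plan of \cite{F,OP,J}: produce a moving surface by Riemann--Roch and lift sections from it by vanishing. When $L$ is not Cartier, the obstacle is that intersection numbers might be small fractions. We show that, unless $L^3=\frac12$, the relevant degrees of the $3$-fold, of the surface and of the curves on it are all at least $1$. When $L^3=\frac12$, the canonical cover of $X$ turns out to be generically a double cover of $\bP^3$ or of the third symmetric product of an elliptic curve, and we settle $m=5$ using this description.

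Section \ref{sec prelim} collects notation and known results. Section \ref{sec vol} proves the integrality of the volume. Section \ref{sec crit} studies moving surfaces and derives a birationality criterion. Section \ref{sec final} treats the case $L^3=\frac12$ and finishes the proofs.

\section{Preliminaries}\label{sec prelim}

We work over $\bC$; by the Lefschetz principle the theorems then hold over every algebraically closed field of characteristic $0$. Our terminology is that of \cite{KM}. From now on $X$ is a minimal $3$-fold with $K_X\equiv 0$, $L$ is a nef and big Weil divisor on $X$, and $q(X)=h^1(\OO_X)$. The divisor $K_X$ is torsion \cite[Theorem 8.2]{K1}. Its order is denoted by $I(X)$ and is a multiple of $i(X)$. Locally, every Weil divisor on $X$ is linearly equivalent to a multiple of $K_X$ \cite[Corollary 5.2]{K2}.

\subsection{Rational maps and general irreducible elements}\label{setting}

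For a Weil divisor $D$ with $h^0(D)>0$, let $\bK(D)\subset\bC(X)$ be the field generated by the ratios of sections of $D$. Thus $|D|$ is birational if and only if $\bK(D)=\bC(X)$. If $h^0(N)>0$ and $h^0(D-N)>0$, then $\bK(N)\subset \bK(D)$.

Given a linear system of positive dimension on $X$, choose a resolution $\pi\colon W\to X$ on which its movable part is free. Let $V$ be an irreducible component of a general member of this free system, and put $S=\pi(V)$. We call $S$ a \emph{general irreducible element} of the system. The surface $V$ is smooth, and $\OO_V(V)$ is globally generated; it is trivial if the system is composed with a pencil.

We use the usual birationality principle in the following form.

\begin{lem}\label{principle}
Suppose that $q(X)=0$, $h^0(N)\geq 2$ and $h^0(D-N)>0$. If $\Phi_{|D|}$ is birational on a general irreducible element $S$ of $|N|$, then it is birational on $X$.
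\end{lem}

\begin{proof}
The map $\Phi_{|N|}$ factors through $\Phi_{|D|}$. So it suffices that, on a fixed dense open subset of $X$, the general $S$ is a union of fibers of $\Phi_{|N|}$. This is clear if $|N|$ is not composed with a pencil. Otherwise the base of the pencil is $\bP^1$, as $q(X)=0$, and the complete system $|N|$ embeds this base.
\end{proof}

\subsection{The Riemann--Roch formula}

Let $B_X$ be Reid's basket of $X$. It consists of points $Q$ of type $\frac1{r_Q}(1,-1,b_Q)$ with $b_Q$ prime to $r_Q$, and $i(X)$ is the least common multiple of the $r_Q$. A Weil divisor $D$ has a local index $i_Q(D)\in\bZ/r_Q$, defined by $D\sim i_Q(D)K_X$ near $Q$. It is additive in $D$. Reid's formula \cite[Theorem 10.2]{YPG} reads
\begin{equation}\label{RR}
\chi(D)=\chi(\OO_X)+\lambda(D)+\sum_Q c_Q(i_Q(D)),\qquad \lambda(D)=\frac{D^3}{6}+\frac{D\cdot c_2}{12}.
\end{equation}
Here, writing $r=r_Q$, $b=b_Q$ and using a bar for the least residue modulo $r$,
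\[
c_Q(i)=-\frac{i(r^2-1)}{12r}+\sum_{j=0}^{i-1}\frac{\overline{jb}\,(r-\overline{jb})}{2r}\qquad (i\geq 0).
\]
This function has period $r$. Its values are $0,-\frac18$ for $r=2$, and $0,-\frac5{16},-\frac14,-\frac1{16}$ for $r=4$. Its minimum over all $b$ and $i$ is as follows (see \cite[Table A]{J}):
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccccc}
r&2&3&4&5&6&8&10&12\\ \hline
\min c_Q&-\frac18&-\frac29&-\frac5{16}&-\frac25&-\frac59&-\frac78&-\frac{49}{40}&-\frac{27}{16}
\end{array}
\end{equation}
By \cite[Theorem 2.4]{K0},
\begin{equation}\label{chi}
\chi(\OO_X)=\sum_Q\frac{r_Q^2-1}{24r_Q}.
\end{equation}
Since $L\cdot c_2\geq 0$ by Miyaoka \cite{Mi}, for $m\geq1$ we have
\begin{equation}\label{lambda}
\lambda(mL)=\frac{m^3-m}{6}L^3+m\lambda(L)\geq \frac{m^3}{6}L^3 .
\end{equation}
If $D$ is nef and big, then $h^0(D)=\chi(D)$ by Kawamata--Viehweg vanishing, and \cite[proof of Lemma 2.2]{J} gives
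\begin{equation}\label{average}
\sum_{j=0}^{i(X)-1}h^0(D+jK_X)=i(X)\lambda(D).
\end{equation}

\subsection{Known facts on $3$-folds with $K\equiv 0$}\label{facts}

\begin{thm}[{Kawamata \cite{K0}, Morrison \cite{Mo}; see \cite[Theorem 2.4 and Section 5.1]{J}}]\label{KaMo}
If $q(X)>0$, then $X$ is smooth. If $X$ is not Gorenstein, then $1\leq\chi(\OO_X)\leq 4$ and $I(X)\in\{2,3,4,5,6,8,10,12\}$. In that case, for $I(X)=5,8,10,12$ one has $\chi(\OO_X)=1$, and the indices $r_Q$ are respectively
\[
(5,5,5,5,5),\quad (2,2,2,4,8,8),\quad (2,2,2,5,5,10),\quad (2,2,3,3,4,12).
\]
\end{thm}

Suppose that $X$ is not Gorenstein. Let $p\colon Y\to X$ be the canonical cover, with cyclic Galois group $G=\langle g\rangle$ of order $I(X)$. Then $Y$ is terminal, $K_Y\sim 0$, and $G$ acts faithfully on $H^3(\OO_Y)$. For a Weil divisor $D$ on $X$, the divisor $p^*D$ is Cartier, and the eigenspaces of $H^0(Y,p^*D)$ are the spaces $H^0(X,D+jK_X)$. As $q(X)=h^3(\OO_X)=0$, Serre duality gives
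\begin{equation}\label{qY}
q(Y)=h^2(\OO_Y)\geq h^2(\OO_X)=\chi(\OO_X)-1 .
\end{equation}
The Albanese map of $Y$ has connected fibers and becomes a product after a finite \'etale base change \cite[Theorem 8.3]{K1}. The singularities of $Y$ are isolated, so $Y$ is smooth if $q(Y)>0$.

\section{Integrality of the volume}\label{sec vol}

\begin{lem}\label{trilinear}
For Weil divisors $D_1,D_2,D_3$ on $X$,
\[
D_1\cdot D_2\cdot D_3\equiv\sum_Q\frac{b_Q^2\, i_Q(D_1)\,i_Q(D_2)\,i_Q(D_3)}{r_Q}\pmod{\bZ}.
\]
\end{lem}

\begin{proof}
The class of $k(r-k)$ modulo $2r$ depends only on $k$ modulo $r$. Modulo $\bZ$ we may therefore drop the bars in the definition of $c_Q(i)$. This leaves a cubic polynomial in $i$ with leading coefficient $-b_Q^2/(6r_Q)$. Now apply \eqref{RR} to the integer
\[
\sum_{J\subset\{1,2,3\}}(-1)^{3-|J|}\,\chi\Big(\sum_{j\in J}D_j\Big).
\]
All terms of degree at most $2$ cancel, and the cubic terms give the assertion.
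\end{proof}

\begin{prop}\label{integral}
Let $D$ be a Weil divisor with $D^3\notin\bZ$. Then $2D^3\in\bZ$ and $i(X)=I(X)=4$. Moreover, each element of $\bZ/4$ occurs as $i_Q(D)$ for an odd number of points $Q$ with $r_Q=4$.
\end{prop}

\begin{proof}
The $3$-fold $X$ is not Gorenstein, since $D$ is not Cartier. Write $i_Q=i_Q(D)$ and $\Sigma_k=\sum_Q b_Q^2i_Q^k/r_Q$. Lemma \ref{trilinear}, applied to $D^k\cdot K_X^{3-k}$, shows that
\begin{equation}\label{sigma}
\Sigma_0,\Sigma_1,\Sigma_2\in\bZ,\qquad D^3\equiv\Sigma_3\equiv\sum_Q\frac{b_Q^2(i_Q^3-i_Q)}{r_Q}\pmod\bZ .
\end{equation}
As $6$ divides $i^3-i$, the index $I(X)$ does not divide $6$. We go through the remaining cases of Theorem \ref{KaMo}.

\smallskip
\textbf{Case 1.} $I(X)\in\{5,10\}$.

Here $5D^3\in\bZ$ by \eqref{sigma}, so we get a contradiction once we show $2\Sigma_3\in\bZ$. Consider only the points with $5\mid r_Q$, and put $u_Q=10b_Q^2/r_Q\in\mathbb F_5^\times$. For $a\in\mathbb F_5$ let $w(a)$ be the sum of the $u_Q$ with $i_Q\equiv a \pmod 5$. Then $\sum_a w(a)a^k=0$ for $k=0,1,2$, and we need the same for $k=3$.

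We may assume $w\neq 0$. By the Vandermonde determinant, $w$ is nonzero at four or more elements. For $I(X)=10$ there are only three points, so $I(X)=5$. The five elements $u_Q=\pm2$ have sum zero, hence they are all equal. So the five residues $i_Q$ have sum zero. They take at least four values, hence they take each value once. Since $\sum_{a\in\mathbb F_5}a^3=0$, we are done.

\smallskip
\textbf{Case 2.} $I(X)=8$.

After adding a multiple of $K_X$ to $D$, we may assume that $i_Q=0$ at one point of index $8$. Let $j$ be the local index at the other one, $k$ the local index at the point of index $4$, and $n$ the number of points of index $2$ with $i_Q$ odd. As $b_Q^2\equiv1\pmod 8$,
\[
\Sigma_e\equiv \frac n2+\frac{k^e}4+\frac{j^e}8\pmod \bZ\qquad(e=1,2,3).
\]
From $\Sigma_1\in\bZ$ we see that $j$ is even, and then from $\Sigma_2\in\bZ$ that $k$ is even. Using $\Sigma_1$ again gives $4\mid j$, and using $\Sigma_2$ again shows that $n$ is even. So $\Sigma_3\in\bZ$, a contradiction.

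\smallskip
\textbf{Case 3.} $I(X)\in\{4,12\}$.

Let $n_a$ be the number of points with $4\mid r_Q$ and $i_Q\equiv a\pmod 4$. In the last sum of \eqref{sigma}, the points counted by $n_2$ contribute $\frac12$ modulo $\bZ$, and all others contribute integers. Thus $2D^3\in\bZ$ and $n_2$ is odd. The same applies to each $D+jK_X$, so all four numbers $n_a$ are odd. This excludes $I(X)=12$, where only two points have $4\mid r_Q$.
\end{proof}

Together with Example \ref{ex2} below, this proves Theorem \ref{volume}.

\section{Birationality criterion}\label{sec crit}

\subsection{Degrees of moving surfaces and curves}

Let $S$, $V$ and $\pi\colon W\to X$ be as in Subsection \ref{setting}. The $\bQ$-divisor $L_V=\pi^*L|_V$ is nef and big. Put
\[
\ell=L_V^2=L^2\cdot S>0 .
\]
Write $K_W=\pi^*K_X+E_\pi$. Since $X$ is terminal, $E_\pi$ is effective and contains every exceptional divisor. Therefore
\begin{equation}\label{KV}
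K_V\sim_\bQ E_\pi|_V+V|_V,\quad\text{and $L_V$ is integral outside the support of $E_\pi|_V$.}
\end{equation}
In particular $\kappa(V)\geq0$.

Let $\nu\colon V_0\to S$ be the minimal resolution of the normalization of $S$, and let $\rho\colon V\to V_0$ be the induced morphism. Adjunction gives
\begin{equation}\label{adj}
K_{V_0}+\Delta\equiv\nu^*(S|_S)\quad\text{with }\Delta\geq0 .
\end{equation}
Indeed, the push-forward of $\Delta$ to the normalization is the conductor, and $K_{V_0}$ is nef over the normalization, so the negativity lemma applies.

The next lemma replaces the integrality argument of \cite[Lemma 1.1]{OP}, which needs $L$ to be Cartier.

\begin{lem}\label{surface}
If $\ell\leq1$, then $\sqrt\ell\leq L\cdot S^2\leq \ell^2/L^3$. In particular $\ell^3\geq (L^3)^2$.
\end{lem}

\begin{proof}
The upper bound is the Hodge index inequality. Put $k=L_V\cdot K_V=\nu^*L\cdot K_{V_0}$. By \eqref{adj} we have $k\leq L\cdot S^2$, so it is enough to prove $k\geq\sqrt\ell$. Let $\sigma\colon V\to V_1$ be the map to the minimal model. Then $k\geq L_V\cdot\sigma^*K_{V_1}$.

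If $\kappa(V)=2$, the Hodge index theorem gives $k^2\geq \ell K_{V_1}^2\geq\ell$.

If $\kappa(V)=1$, then $\sigma^*K_{V_1}$ is numerically a positive multiple of a general elliptic fiber. That fiber has degree $0$ against $K_V$, so $E_\pi|_V$ is vertical by \eqref{KV}. Hence the fractional part of $L_V$ is vertical, and $L_V\cdot\sigma^*K_{V_1}$ is a positive integer. So $k\geq1$.

If $\kappa(V)=0$, then $E_\pi|_V$ is $\sigma$-exceptional by \eqref{KV}. So $L_1=\sigma_*L_V$ is an integral nef and big divisor, and $L_1^2\geq2$ because $K_{V_1}\equiv0$. Let $e_1,\dots,e_n$ be the total transforms of the exceptional curves of the blow-ups composing $\sigma$. Then $K_V\equiv\sum e_j$ and $L_V=\sigma^*L_1-\sum m_je_j$ with $m_j=L_V\cdot e_j\geq0$. Hence
\[
k^2=\Big(\sum m_j\Big)^2\geq\sum m_j^2=L_1^2-\ell\geq1 .\qedhere
\]
\end{proof}

\begin{lem}\label{border}
If $L^3\geq1$, then $\ell\geq1$. If moreover $\ell=1$, then $2L-S$ is big.
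\end{lem}

\begin{proof}
Suppose $\ell\leq1$. Lemma \ref{surface} forces $L^3=\ell=L\cdot S^2=1$. For rational $v\in[0,\frac12]$ put $H_v=\pi^*(L-vS)$. Then $H_v|_V\cdot L_V=1-v$. It follows that
\[
\vol(H_v|_V)\leq(1-v)^2 .
\]
This is trivial if $H_v|_V$ is not big, and otherwise it is the Hodge index theorem for $L_V$ and the positive part of $H_v|_V$.

Let $v<v'$ and let $n$ be sufficiently divisible. The sections of $n(L-v'S)$ are those of $nH_v-n(v'-v)V$. Subtracting $V$ one copy at a time, and using $h^0(\OO_V(V))>0$, we obtain
\[
h^0(n(L-vS))-h^0(n(L-v'S))\leq n(v'-v)\,h^0(V,nH_v|_V).
\]
Thus $\vol(L-vS)-\vol(L-v'S)\leq3(v'-v)(1-v)^2$. Summing over finer and finer subdivisions of $[0,\frac12]$ gives
\[
\vol(L-\tfrac12S)\geq1-3\int_0^{1/2}(1-v)^2\,dv=\frac18>0 .\qedhere
\]
\end{proof}

\begin{lem}\label{curve}
Suppose that $\nu^*((2L-S)|_S)$ is pseudo-effective. Then every irreducible curve $C\subset V$ through a very general point satisfies $L_V\cdot C\geq\min\{1,\sqrt\ell\}$.
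\end{lem}

\begin{proof}
We may assume that $C^2\geq0$ and $C\not\subset E_\pi$. Suppose that $d=L_V\cdot C<\min\{1,\sqrt\ell\}$, and put $C_0=\rho(C)$. The Hodge index theorem on $V_0$ gives
\[
0\leq C^2\leq C_0^2\leq d^2/\ell<1 .
\]
So $C^2=C_0^2=0$ and $C=\rho^*C_0$. As $C_0$ is nef, \eqref{adj} yields
\[
K_V\cdot C=K_{V_0}\cdot C_0\leq \nu^*(S|_S)\cdot C_0\leq2d<2 .
\]
But $K_V\cdot C=2p_a(C)-2$ is even and non-negative, so it is $0$. By \eqref{KV}, the curve $C$ is disjoint from $E_\pi$, and $d$ is an integer. It is positive because $L_V$ is big. This contradicts $d<1$.
\end{proof}

\subsection{Adjoint systems on surfaces}

The following is a case of the known extensions of Reider's theorem to $\bQ$-divisors (cf.\ \cite{La,Ma}). We include a proof of the exact form we need. It follows Sakai's method of Zariski decompositions; see also \cite{E}.

\begin{lem}\label{reider}
Let $M$ be a nef $\bQ$-divisor on a smooth projective surface $V$. Suppose that $M^2>9$ and that $M\cdot C\geq3$ for every irreducible curve $C$ through a very general point. Then $|K_V+\up M|$ is birational.
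\end{lem}

\begin{proof}
Let $x\neq y$ be any two points lying neither on the support of $M$ nor on a curve of $M$-degree less than $3$. Let $\beta\colon V'\to V$ be their blow-up, with exceptional curves $e_x,e_y$, and put $M'=\beta^*M-2e_x-2e_y$. It suffices to show $H^1(K_{V'}+\up{M'})=0$, since then $|K_V+\up M|$ separates $x$ and $y$. Suppose this group is nonzero.

We have $M'^2>0$ and $M'\cdot\beta^*M>0$, so $M'$ is big. Let $M'=P+N$ be its Zariski decomposition. On a surface, Kawamata--Viehweg vanishing needs no normal crossing hypothesis (\cite{Sa}, \cite[Proposition 1.2.1]{Ma}), so $H^1(K_{V'}+\up P)=0$. Choose a minimal integral divisor $B$ with
\[
0\leq B\leq\up{M'}-\up P,\qquad H^1(K_{V'}+\up{M'}-B)=0 .
\]
Then $B\neq0$, and $B$ is supported on $N$. For a component $\Gamma$ of $B$, minimality and the restriction sequence give $H^1(\Gamma,\omega_\Gamma(\up{M'}-B))\neq0$. Hence $(\up{M'}-B)\cdot\Gamma\leq0$.

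Write $B-(\up{M'}-M')=R-R^-$ with $R,R^-$ effective and without common components. Then $R$ has the same support as $B$, and the last inequality implies
\begin{equation}\label{MR}
M'\cdot R\leq R^2<0 .
\end{equation}
Consequently $(M'-2R)^2\geq M'^2>0$. Also $P\cdot(M'-2R)=P^2>0$, so $M'-2R$ is big. Write $R=\beta^*R_0-ae_x-be_y$ with $R_0=\beta_*R$, and put $d=M\cdot R_0$. Intersecting $M'-2R$ with $\beta^*M$ gives $d\leq M^2/2$. By the Hodge index theorem and \eqref{MR},
\[
d-\frac{d^2}{M^2}\leq d-R_0^2\leq a(2-a)+b(2-b)\leq2 .
\]
The left side increases with $d$ on $[0,M^2/2]$ and exceeds $2$ at $d=3$. So $d<3$.

By \eqref{MR}, some component of $R$ has negative $M'$-degree. It must be the strict transform of a curve $C$ through $x$ or $y$. As $C$ is not in the support of $M$, its coefficient in $R_0$ is a positive integer. Thus $M\cdot C\leq d<3$, a contradiction.
\end{proof}

\subsection{Criterion}

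\begin{thm}\label{criterion}
Assume $q(X)=0$. Let $D\equiv mL$ and $N$ be Weil divisors with $h^0(N)\geq2$ and $h^0(D-N)>0$. Let $S$ be a general irreducible element of $|N|$, and $\ell=L^2\cdot S$. Let $0<\mu\leq2$ be a rational number such that $\mu L\equiv S+\Gamma$ for an effective $\bQ$-divisor $\Gamma$. If
\[
m-\mu\geq3\quad\text{and}\quad(m-\mu)^2\ell>9,
\]
then $|D|$ is birational.
\end{thm}

\begin{proof}
Dividing $\mu$ by the coefficient of $S$ in $S+\Gamma$ preserves the hypotheses. So we may assume that $\Gamma$ does not contain $S$. Then Lemma \ref{curve} applies. Its conclusion is unaffected by further blow-ups of $W$. Put
\[
H=\pi^*(D-K_X-S-\Gamma)\equiv(m-\mu)\pi^*L .
\]
The coefficient of $V$ in $H$ is an integer. After blowing up, we may assume that $V$ and the fractional part of $H$ have simple normal crossing support. By Kawamata--Viehweg vanishing, the restriction
\[
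H^0(W,K_W+\up H+V)\longrightarrow H^0(V,K_V+\up M),\qquad M=H|_V,
\]
is onto. The space on the left is contained in $H^0(X,D)$, because
\[
\pi_*(K_W+\up H+V)=D-\lfloor\Gamma\rfloor .
\]
Now $M$ is nef and $M^2=(m-\mu)^2\ell>9$. By Lemma \ref{curve}, $M\cdot C\geq(m-\mu)\min\{1,\sqrt\ell\}\geq3$ for curves $C$ through very general points. Lemma \ref{reider} shows that $\Phi_{|D|}$ is birational on $S$, and Lemma \ref{principle} finishes the proof.
\end{proof}

The following examples show that the main theorems are sharp.

\begin{example}[cf.\ \cite{O,J}]\label{ex1}
A general $X_{10}\subset\bP(1,1,1,2,5)$ is a smooth Calabi--Yau $3$-fold, and $L=\OO(1)$ has $L^3=1$ and $h^0(L)=3$. Sections of $4L$ do not involve the variable of weight $5$, so $|4L|$ is not birational.
\end{example}

\begin{example}\label{ex2}
Let $\zeta=\sqrt{-1}$. Consider the smooth Calabi--Yau $3$-fold
\[
Y=\{w^2=x_0^7x_2+x_2^7x_0+x_1^7x_3+x_3^7x_1\}\subset\bP(1,1,1,1,4)
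\]
and its automorphism $g\colon x_j\mapsto\zeta^jx_j$, $w\mapsto\zeta w$. The fixed locus of $g^2$ consists of the $16$ points with $w=x_0=x_2=0$ or $w=x_1=x_3=0$. Among them, $g$ fixes the four coordinate points. At the $j$-th one, $x_{j+1}/x_j$, $x_{j-1}/x_j$ and $w/x_j^4$ are local coordinates of weights $1,-1,1$ (indices modulo $4$).

So $X=Y/\langle g\rangle$ has only singularities of types $\frac12(1,1,1)$ and $\frac14(1,-1,1)$, and it is a minimal $3$-fold with $K_X\equiv0$. The image $L$ of $\{x_0=0\}$ is ample with $L^3=\frac12$. Invariant forms of degree $4$ do not involve $w$, so $|4L|$ is not birational.
\end{example}

\begin{example}\label{ex3}
The Fermat hypersurface $Z_{84}\subset\bP(1,1,12,28,42)$ has canonical singularities and $K_Z\sim0$. Let $f\colon X\to Z$ be a $\bQ$-factorial terminalization, $H\in|\OO_Z(1)|$, and $L=\up{f^*H}$. Then $L$ is big and $H^0(X,mL)=H^0(Z,mH)$. For $m\leq41$ these sections do not involve the last variable, so $|mL|$ is not birational.
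\end{example}

\section{Birationality on polarized $3$-folds}\label{sec final}

\subsection{Structure in volume $\frac12$}

We first recall some facts on $P=\Sym^3E$ for an elliptic curve $E$; see \cite{At,CC}. The sum map makes $P$ a $\bP^2$-bundle over $E$. By Atiyah's classification, $P$ is isomorphic to the projectivization of any indecomposable bundle of rank $3$ and degree $1$ on $E$. The divisors $\Theta_t=t+\Sym^2E$, for $t\in E$, all have the numerical class $\Theta$ of the tautological bundle. If $\Pi$ denotes a fiber, then
\[
\Theta^3=\Theta^2\cdot\Pi=1,\qquad K_P\equiv-3\Theta+\Pi .
\]
For a divisor $\delta=\sum n_tt$ on $E$, put $\Theta_\delta=\sum n_t\Theta_t$. Every line bundle of class $m\Theta$ is $\OO_P(\Theta_\delta)$ for a unique divisor class $\delta$ of degree $m$. Pulling back to $E^3$ and taking invariants shows that, for $m>0$,
\begin{equation}\label{sym}
H^0(P,\Theta_\delta)=\Sym^3H^0(E,\delta),\qquad H^j(P,\Theta_\delta)=0\quad(j>0).
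\end{equation}
In particular the $\Theta_t$ are the only effective divisors of class $\Theta$.

Suppose that $L^3=\frac12$. By Proposition \ref{integral}, $i(X)=I(X)=4$. Let $p\colon Y\to X$ and $G=\langle g\rangle$ be as in Subsection \ref{facts}. Then $A=p^*L$ is a nef and big Cartier divisor with $A^3=2$, and $h^0(A)=4\lambda(L)$ by \eqref{average}. As before, $\zeta=\sqrt{-1}$.

\begin{prop}\label{structure}
If $L^3=\frac12$, then one of the following holds.
\begin{itemize}
\item[(1)] $\chi(\OO_X)=1$, and $h^0(L')=1$ for every Weil divisor $L'\equiv L$. The space $H^0(A)$ has a basis $x_0,\dots,x_3$ with $g^*x_j=\zeta^jx_j$, which defines a rational map $Y\dashrightarrow P=\bP^3$ of degree $2$.
\item[(2)] $\chi(\OO_X)=2$ and $h^0(A)=1$. There is an equivariant generically finite morphism $\phi\colon Y\to P=\Sym^3E$ of degree $2$ with $A\sim\phi^*\Theta_o$. Here $E$ is the curve $y^2=x^3-x$ with origin $o$, and the action of $G$ on $P$ is generated by $(x,y)\mapsto(-x,\zeta y)$. Moreover, $\phi^*$ identifies $\Pic^0(P)$ with the group of numerically trivial line bundles on $Y$.
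\end{itemize}
\end{prop}

\begin{proof}
\textbf{Case 1.} $\chi(\OO_X)=1$.

Let $B_X$ have $a$ points of index $2$ and $c>0$ points of index $4$. Equation \eqref{chi} says $2a+5c=32$, and \eqref{RR} gives $\chi(2K_X)=1-c/4$. Hence $c=4$ and $a=6$.

Let $L'\equiv L$. By Proposition \ref{integral}, its local indices at the points of index $4$ are $0,1,2,3$. If its local index is odd at $n$ of the other six points, then
\[
h^0(L')=\lambda(L)+\frac{3-n}8,\qquad h^0(L'+K_X)=\lambda(L)-\frac{3-n}8 .
\]
The difference is an integer, so $n=3$. Thus $h^0(L')=\lambda(L)$ is a positive integer, and $h^0(A)\geq4$.

Apply Lemma \ref{surface} to a small $\bQ$-factorialization of $Y$. It shows that the integer $A^2\cdot S$ is at least $2$ for a general irreducible element $S$ of any linear system of positive dimension on $Y$. As $A^3=2$, no member of $|A|$ contains two such surfaces. In particular the image $Z$ of $\Phi_{|A|}$ is not a curve.

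Let $H$ be the movable part of $|A|$ on a resolution where it is free. If $Z$ is a surface, then $2=A^3\geq A\cdot H^2\geq\deg Z$, so $Z$ is a quadric in $\bP^3$. It has a plane section consisting of two general lines of its rulings. The corresponding member of $|A|$ contains two surfaces as above, which is impossible. Hence $\dim Z=3$ and $\deg\Phi_{|A|}\cdot\deg Z=H^3\leq2$. Since $Y$ is not rational, $\Phi_{|A|}$ has degree $2$ and $Z=\bP^3$. So $h^0(A)=4$ and $\lambda(L)=1$, and each eigenspace of $H^0(A)$ has dimension $1$. This is (1).

\smallskip
\textbf{Case 2.} $\chi(\OO_X)\geq2$.

By \eqref{qY}, $q(Y)>0$, so $Y$ is smooth. Let $\alpha\colon Y\to E$ be the Albanese map, with fiber $F$. If $F$ is not a K3 surface, then $Y$ is an \'etale quotient of an abelian $3$-fold, and $h^0(A)=A^3/6=\frac13$, which is absurd. So $F$ is a K3 surface, $E$ is an elliptic curve, and $\chi(\OO_X)=2$ by \eqref{qY}.

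Take an isogeny $\widetilde E\to E$, of degree $n$, over which $Y$ becomes $F\times\widetilde E$. As $q(F)=0$, the pull-back of $A$ is $A_F\boxtimes B$, where $A_F$ is nef and big and $b=\deg B>0$. Comparing volumes and Euler characteristics gives
\[
2n=3bA_F^2,\qquad h^0(A)=\frac bn\Big(\frac{A_F^2}2+2\Big)=\frac{A_F^2+4}{3A_F^2}.
\]
Since $A_F^2\geq2$ and $h^0(A)$ is an integer, we get $A_F^2=2$, $h^0(A)=1$ and $n=3b$.

If $|A_F|$ is not free, its base locus is a $(-2)$-curve $\gamma$ (see \cite{SD}). The relative base locus of $A$ over $E$ is then a divisor $\Gamma$ on $Y$ with pull-back $\gamma\times\widetilde E$. This gives $A\cdot\Gamma^2=-2b/n=-\frac23$, which is impossible on a smooth $3$-fold. So $|A_F|$ is free.

The bundle $\alpha_*\OO_Y(A)$ pulls back to $B^{\oplus3}$. It is therefore semistable of rank $3$ and degree $1$, hence indecomposable. Its projectivization is $P\cong\Sym^3E$, and we obtain an equivariant morphism $\phi\colon Y\to P$ of degree $2$. It satisfies $A\sim\phi^*\Theta_o$ for a point $o\in E$ such that $\Theta_o$ is $G$-invariant. A numerically trivial line bundle on $Y$ is trivial on the K3 fibers, so it comes from $E$. This proves the last assertion of (2).

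The group $G$ permutes the divisors $\Theta_t$, so it acts on $E$ and fixes $o$. A general point of $P$ is the intersection of the three $\Theta_t$ through it, so this action induces the given one on $P$. Finally, $G$ acts trivially on $H^2(\OO_Y)=H^2(\OO_X)$ and faithfully on $H^3(\OO_Y)$. By Serre duality it acts faithfully on $H^1(\OO_Y)=H^1(\OO_P)$. So $(E,o)$ has an automorphism of order $4$, and (2) follows.
\end{proof}

\subsection{Non-vanishing}

\begin{prop}\label{nonvanishing}
If $D\equiv mL$ is a Weil divisor with $m\geq3$, then $h^0(D)>0$.
\end{prop}

\begin{proof}
Write $h^0(D)=\lambda(D)+e$, where $e=\chi(\OO_X)+\sum_Qc_Q(i_Q(D))$. By \eqref{lambda}, $\lambda(D)\geq\frac92L^3$. If $X$ is Gorenstein, then $e=0$ and we are done. Otherwise \eqref{table}, \eqref{chi} and Theorem \ref{KaMo} give, as in \cite[Section 5.1]{J},
\[
e\geq\begin{cases}
-\chi(\OO_X)&\text{if }I(X)\leq5,\\
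-\frac97\chi(\OO_X)&\text{if }I(X)=6,\\
-\frac{23}{16},\ -\frac75,\ -\frac{61}{36}&\text{if }I(X)=8,\ 10,\ 12\text{ respectively}.
\end{cases}
\]
If $\chi(\OO_X)=4$, then $Y$ is abelian by \eqref{qY}, and $g$ acts trivially on $H^2(\OO_Y)=\bigwedge^2H^1(\OO_Y)$. So $g$ acts by $\pm1$ on $H^1(\OO_Y)$, and $I(X)=2$. Thus $e\geq-4$ in all cases, which suffices if $L^3\geq1$.

If $L^3<1$, then $L^3=\frac12$, $I(X)=4$ and $\chi(\OO_X)\leq2$ by Propositions \ref{integral} and \ref{structure}. Hence $h^0(D)\geq\frac94-2>0$.
\end{proof}

\subsection{The fifth multiple in volume $\frac12$}

\begin{prop}\label{half}
If $L^3=\frac12$, then $|D|$ is birational for every Weil divisor $D\equiv5L$.
\end{prop}

\begin{proof}
In both cases of Proposition \ref{structure}, $G$ acts faithfully on $P$. So $\bC(X)$ has degree $2$ over $\bC(P)^G$, and it suffices to show that $\bK(D)$ strictly contains $\bC(P)^G$.

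We make two observations. First, Proposition \ref{nonvanishing} gives $\bK(2L+jK_X)\subset\bK(D)$ whenever $h^0(2L+jK_X)>0$. Thus
\begin{equation}\label{ratios}
\text{$\bK(D)$ contains all ratios within each eigenspace of $H^0(Y,2A)$.}
\end{equation}
Second, $D$ and $D-4L\equiv L$ have the same local indices. By \eqref{RR} and \eqref{lambda},
\begin{equation}\label{count}
h^0(D)=h^0(D-4L)+20L^3+4\lambda(L)=h^0(D-4L)+10+h^0(A).
\end{equation}

\smallskip
\textbf{Case 1.} $P=\bP^3$.

By \eqref{ratios}, $\bK(D)$ contains $x_2^2/x_0^2$, $x_1x_3/x_0^2$ and $x_1^2/(x_0x_2)$. These generate a subgroup of index $4$ in the group of Laurent monomials of degree $0$. So they generate the field $\bC(P)^G$.

Suppose that $\bK(D)=\bC(P)^G$. Taking $D$ effective, we view $H^0(X,D)$ as a subspace of $\bC(P)^G$. Let $\tau\colon Y'\to Y$ be an equivariant resolution on which $|A|$ induces a morphism $\psi\colon Y'\to\bP^3$, and put $D'=\tau^*p^*D$. Then
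\[
\deg\psi_*D'=5\tau^*A\cdot\psi^*\OO(1)^2\leq5A^3=10 .
\]
A nonzero $f\in H^0(X,D)$ satisfies $\operatorname{div}(\psi^*f)+D'\geq0$, and therefore $2\operatorname{div}(f)+\psi_*D'\geq0$ on $\bP^3$. So its poles are bounded by the invariant divisor $\lfloor\frac12\psi_*D'\rfloor$, which has degree at most $5$. Hence $H^0(X,D)$ embeds in one eigenspace of the space of quintic forms.

The cyclic permutation of the $x_j$ shifts the weight of a quintic monomial by $1$ modulo $4$. So each eigenspace has dimension $56/4=14$. But \eqref{count} gives $h^0(D)=15$, a contradiction.

\smallskip
\textbf{Case 2.} $P=\Sym^3E$.

By Proposition \ref{structure}, $\OO_Y(p^*D)\cong\phi^*\DD$, where $\DD=\OO_P(\Theta_\delta)$ for a unique class $\delta$ of degree $5$. By uniqueness $\delta$ is $G$-invariant. Scale an isomorphism $g^*\DD\cong\DD$ so that it pulls back to the natural one for $\OO_Y(p^*D)$. This linearizes $\DD$, and $H^0(P,\DD)^G\subset H^0(X,D)$.

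\smallskip
\emph{Step 1: a family of integral curves.}
Let $s_1,s_2,s_3$ be the elementary symmetric functions in the three $x$-coordinates. By \eqref{sym}, $1,s_1,s_2,s_3$ is a basis of $H^0(P,2\Theta_o)$. It defines the finite morphism
\[
\eta\colon P\to\Sym^3\bP^1=\bP^3
\]
of degree $8$. Since $g^*s_k=(-1)^ks_k$, the functions $s_2$ and $s_3/s_1$ lie in $\bK(D)$ by \eqref{ratios}. For general $u,v\in\bC$, let $\Lambda\subset P$ be the preimage of the line $\{s_2=u,\ s_3=vs_1\}$. It is a $G$-invariant complete intersection of two members of $|2\Theta_o|$. We claim that $\Lambda$ is integral.

The line parametrizes the cubics $z(z^2+u)-s(z^2+v)$, where $s=s_1$. For general $s$ the roots $z_1,z_2,z_3$ are distinct and different from $0,\pm1$. The fiber of $\eta$ is then reduced and consists of the eight choices of $y_k=\pm\sqrt{z_k^3-z_k}$. So $\Lambda$ is generically reduced, hence reduced.

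The roots form a fiber of the degree $3$ map $z\mapsto z(z^2+u)/(z^2+v)$, so monodromy in $s$ permutes them transitively. For $s=(1+u)/(1+v)$ we get a general monic cubic with the root $1$. A small loop around this value fixes the roots and changes the sign of exactly one $y_k$. Its conjugates change each of the three signs separately. So monodromy is transitive on the eight points, and the claim follows.

\smallskip
\emph{Step 2: $\bK(D)\supset\bC(P)^G$.}
By adjunction,
\[
\deg\omega_\Lambda=(\Theta+\Pi)\cdot(2\Theta)^2=8,\qquad \deg\DD|_\Lambda=20 .
\]
If $\xi$ is a set of eight smooth points of $\Lambda$, then $\DD|_\Lambda(-\xi)$ has degree $12>8$, so its $H^1$ vanishes. Hence $\xi$ imposes independent conditions on $H^0(\Lambda,\DD)$. Moreover $H^0(P,\DD)\to H^0(\Lambda,\DD)$ is onto. This follows from the Koszul complex, since $H^1(\DD(-2\Theta_o))=H^2(\DD(-4\Theta_o))=0$ by \eqref{sym}.

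Given two distinct free $G$-orbits in the smooth locus of $\Lambda$, we can thus find a section of $\DD$ that is nonzero at exactly one of their eight points. Its average over $G$ vanishes on one orbit and not on the other. So $s_2$, $s_3/s_1$ and $H^0(P,\DD)^G$ together separate the orbits in a dense open subset of $P$. Hence $\bK(D)\supset\bC(P)^G$.

\smallskip
\emph{Step 3: the inclusion is strict.}
Write $\delta\sim4o+t$. The point $t$ is fixed by $G$, hence $2$-torsion, so $\delta\sim5t$. Translation by $t$ commutes with $G$. Up to a character, $H^0(E,\delta)$ is therefore the representation
\[
H^0(E,5o)=\langle1,\ x^2,\ y,\ x,\ xy\rangle,
\]
which has weights $0,0,1,2,3$ modulo $4$. In its third symmetric power the weights $0,1,2,3$ have multiplicities $10,8,9,8$. So $\dim H^0(P,\DD)^G\leq10$, whereas $h^0(D)\geq11$ by \eqref{count}.

A rational section of $\DD$ whose pull-back to $Y$ is regular is itself regular. So the ratio of some section of $D$ to a nonzero element of $H^0(P,\DD)^G$ does not lie in $\bC(P)$.
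\end{proof}

\subsection{Proof of Theorems \ref{main}, \ref{main2} and \ref{four}}

\begin{proof}[Proof of Theorem \ref{main}]
Put $D=K_X+mL+T\equiv mL$. If $q(X)>0$, then $X$ is smooth and Theorem \ref{known Gor} applies. Assume $q(X)=0$. By Proposition \ref{integral}, either $L^3\geq1$ or $L^3=\frac12$.

There is a Weil divisor $N\equiv2L$ with $h^0(N)\geq2$. If $L^3\geq1$, this follows from \eqref{average}, because $\lambda(2L)\geq\frac43$. If $L^3=\frac12$, take the eigenspace of $H^0(Y,2A)$ that contains $x_0^2,x_2^2$ in case (1) of Proposition \ref{structure}, and $1,s_2$ in case (2). By Proposition \ref{nonvanishing}, $h^0(D-N)>0$. Let $S$ be a general irreducible element of $|N|$, and $\ell=L^2\cdot S$.

\smallskip
\textbf{Case 1.} $L^3\geq1$.

By Lemma \ref{border}, $\ell\geq1$. If $\ell>1$, Theorem \ref{criterion} applies with $\mu=2$. If $\ell=1$, then $2L-S$ is big, so Theorem \ref{criterion} applies with some $\mu<2$.

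\smallskip
\textbf{Case 2.} $L^3=\frac12$.

For $m=5$ use Proposition \ref{half}. Let $m\geq6$. Lemma \ref{surface} gives $\ell^3\geq\frac14>(\frac9{16})^3$. Hence $(m-2)^2\ell>9$, and Theorem \ref{criterion} applies with $\mu=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We use the reduction in \cite[proof of Theorem 1.6]{J}. Let $M$ be a general member of a multiple of $L$ without fixed components, and run a $(K_X+\epsilon M)$-MMP for a small rational $\epsilon>0$. It contracts no divisor, so it is a sequence of flops. It ends with a minimal $3$-fold $X'$ on which the transform of $L$ is nef and big, and the transforms of $K_X$ and $T$ are numerically trivial. Sections of Weil divisors are unchanged, so Theorem \ref{main} for $X'$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
Let $S$ be a general irreducible element of $|L'|$. Since $L^3>1$, Lemma \ref{surface} gives $\ell>1$. Also $h^0(D-L')>0$ by Proposition \ref{nonvanishing}. So Theorem \ref{criterion} applies with $N=L'$, $m=4$ and $\mu=1$. If $L^3>6$, then $\lambda(L)>1$, and a suitable $L'$ exists by \eqref{average}.
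\end{proof}

\end{document}
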